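\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HS}{H^{\mathrm{S}}}
\newcommand{\JN}{J^{\otimes N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
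\newcommand{\opn}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\ip}[1]{\langle#1\rangle}

\subjclass[2020]{Primary: 35Q40; Secondary: 49S05, 81V55}
\keywords{multiconfiguration, Dirac-Fock equations, occupation numbers, nonrelativistic limit}

\begin{document}
\title[Uniform solutions of the MCDF equations]{Solutions of the multiconfiguration Dirac-Fock equations, uniformly in the number of orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiconfiguration Dirac-Fock (MCDF) model describes $N$ relativistic electrons by Slater determinants built on $K$ orbitals. Levitt solved its equations when the nonrelativistic energies satisfy $I^K<I^{K-1}$ and the speed of light $c$ exceeds an unquantified threshold depending on $K$. We prove that, above a threshold depending only on the molecule, there is for every $K$ a solution of energy $Nc^2+I^K+O(c^{-2})$, uniformly in $K$. Some of its orbitals may be empty. If no Schr\"odinger ground state vanishes identically where two electrons meet, at most one orbital is empty in a range $K_0\le K\le\eps c^2$. Finally, we show for two electrons that such a restriction is necessary: an electronic solution near the ground state can occupy only polynomially many orbitals in $c$.
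\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Accurate computations on molecules with heavy nuclei have to account for both electronic correlation and relativity. The multiconfiguration Hartree-Fock method deals with the first, by minimizing the Schr\"odinger energy over the $N$-body wave functions that can be built from $K$ orbitals. Its ground state energy $I^K$ decreases to the exact one as $K\to\infty$. The multiconfiguration Dirac-Fock (MCDF) method keeps this ansatz and takes the Dirac operator as kinetic energy. Since the energy is then unbounded below, one looks for critical points. In practice the speed of light $c$ is fixed, and $K$ is increased until the results are accurate enough.

The nonrelativistic existence theory is due to Lieb and Simon \cite{LS77} and Lions \cite{Lio87} for one determinant, and to Le Bris \cite{LB94}, Friesecke \cite{Fri03a} and Lewin \cite{Lew04} for several. The Dirac-Fock equations ($K=N$) were solved by Esteban and S\'er\'e \cite{ES99} and Paturel \cite{Pat00}, and their nonrelativistic limit was identified in \cite{ES01}. More recently, S\'er\'e \cite{Ser22} obtained the Dirac-Fock ground state from a constrained minimization, and Meng \cite{Men25} proved that its energy, minus the rest mass, is within $O(c^{-2})$ of the Hartree-Fock energy.

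For $K>N$, the only existence result we know of is that of Levitt \cite{Lev13}. Assuming $I^K<I^{K-1}$, he finds solutions of energy $Nc^2+I^K+o(1)$ as $c\to\infty$ with $K$ fixed. His threshold on $c$ depends on the smallest occupation number of the nonrelativistic minimizers. This number is bounded below only by a compactness argument, and it tends to zero as $K\to\infty$. The result therefore says nothing about increasing $K$ at fixed $c$.

In this paper we remove the hypothesis $I^K<I^{K-1}$, make the threshold independent of $K$, and obtain the rate $c^{-2}$ uniformly in $K$. We then bound from below and from above the number of orbitals that are actually occupied.

\section{Definitions}

Let $\h=L^2(\R^3,\C^4)$ and $p=-i\nabla$. With $\sigma$ the vector of Pauli matrices, the Dirac operator is
\[
D_c=c\,\alpha\cdot p+c^2\beta=\begin{pmatrix}c^2&c\,\sigma\cdot p\\ c\,\sigma\cdot p&-c^2\end{pmatrix},\qquad D_c^2=c^4+c^2p^2 .
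\]
Its negative spectral projector is $P^-=\frac12(1-D_c/|D_c|)$. The nuclei are described by a measure $\mu\ge0$ of mass $Z$, with potential $V=-\mu\star|x|^{-1}$. We assume throughout that
\[
2\le N<Z+1 .
\]
The letter $C$ stands for positive constants depending only on $N$ and $\mu$, and $c$ is always larger than such a constant. We use freely Hardy's inequality $\norm{|x|^{-1}f}\le2\norm{\nabla f}$ and Kato's inequality $|x|^{-1}\le\frac\pi2|p|$.

The operator $h=D_c+V-c^2$ is self-adjoint on $H^1$, with essential spectrum $(-\infty,-2c^2]\cup[0,\infty)$ \cite{Tha92}. A subscript on a one-body operator indicates the variable on which it acts. With $w_{ij}=|x_i-x_j|^{-1}$, the $N$-body Hamiltonian minus the rest energy $Nc^2$ is
\[
H=\sum_ih_i+\sum_{i<j}w_{ij}=h_1+H'+W,\qquad W=\sum_{j\ge2}w_{1j},
\]
where $H'$ acts on the variables $2,\dots,N$. Given $E\in\R$, we write
\[
q(\xi,\xi')=\ip{\xi,(H-E)\xi'},\qquad q(\xi)=q(\xi,\xi).
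\]

For operators, $\norm\cdot$, $\norm\cdot_2$ and $\norm\cdot_1$ are the operator, Hilbert-Schmidt and trace norms. A function $\xi\in\h^{\otimes N}$ is the kernel of an operator $[\xi]:\h^{\otimes(N-1)}\to\h$, and
\[
[(A\otimes B)\xi]=A[\xi]B^{\mathsf T},\qquad \opn\xi:=\norm{[\xi]}\le\norm{[\xi]}_2=\norm\xi .
\]
The density matrix of $\psi\in\bigwedge^N\h$ is $\gamma_\psi=N[\psi][\psi]^*$, and its eigenvalues are the occupation numbers. When it has finite rank, its range $X_\psi$ is the smallest space $X$ such that $\psi\in\bigwedge^NX$. We call $\dim X_\psi$ the \emph{rank} of $\psi$. Creation and annihilation operators are denoted by $a^*(f)$ and $a(f)$.

A \emph{solution of the MCDF equations with $K$ orbitals}, of energy $Nc^2+E$, consists of a $K$-dimensional space $X\subset H^1$ and a normalized $\psi\in\bigwedge^NX$ such that
\begin{align}
q(a^*(\phi)a(f)\psi,\psi)&=0\qquad\text{for all }\phi,f\in\h,\label{orb}\\
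q(\zeta,\psi)&=0\qquad\text{for all }\zeta\in\textstyle\bigwedge^NX.\label{ci}
\end{align}
These are the equations of \cite{Lev13}. Indeed, \eqref{ci} is the eigenvalue equation for the coefficients of the determinants. If $\Psi=(\psi_1,\dots,\psi_K)$ is an orthonormal basis of $X$ and $\Theta_i=a(\psi_i)\psi$, then $\psi=N^{-1/2}\sum_i\psi_i\otimes\Theta_i$, and \eqref{orb} takes the vector form of \cite{Lew04,Lev13},
\begin{equation}\label{fock}
\big((D_c+V)\Gamma+\cW\big)\Psi=\Lambda\Psi,
\end{equation}
with
\[
\Gamma_{ij}=\ip{\Theta_i,\Theta_j},\quad\cW_{ij}(x_1)=\ip{\Theta_i,W\Theta_j},\quad\Lambda_{ij}=c^2\Gamma_{ij}-\ip{\Theta_i,(H'-E)\Theta_j}.
\]
Let $\Pi$ be the projector on the span of the $\Theta_i$, and let $M=\Pi(H'-E)\Pi$ on this span. Then \eqref{orb} also reads
\begin{equation}\label{sylv}
(h_1+M+\Pi W)\psi=0 .
\end{equation}

We call a solution \emph{electronic} if
\begin{enumerate}
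\item[(E1)] $0\le\Lambda\le c^2\Gamma$, that is, $0\le M\le c^2$;
\item[(E2)] $\ip{f,D_cf}\ge\frac12\ip{f,|D_c|f}$ for all $f\in X_\psi$;
\item[(E3)] $\frac{d^2}{ds^2}\,q\big((1+sA)^{\otimes N}\psi\big)\big|_{s=0}\le0$ for every linear map $A:X_\psi\to P^-H^1$.
\end{enumerate}
Thus the multipliers lie in the upper half of the gap, and the occupied orbitals are mostly of positive energy. Condition (E3) is the second-order condition for the energy to be maximal in the negative directions, as it is in min-max constructions.

We identify a two-spinor $u$ with the upper four-spinor $(u,0)$, and denote by $U=U_1\cdots U_N$ the projector on the upper components in all variables. The Schr\"odinger Hamiltonian $\HS=\sum_i(-\frac12\Delta_i+V_i)+\sum_{i<j}w_{ij}$ acts on $U\bigwedge^N\h$. Let $I^K$ be the infimum of its quadratic form over normalized functions of rank at most $K$, and $I^\infty$ the bottom of its spectrum. Since $N<Z+1$, the HVZ and Zhislin theorems show that $I^\infty$ is an isolated eigenvalue, with a finite-dimensional eigenspace $\cG\subset H^2$. The elements of $\cG$ and their first two derivatives decay exponentially in the $L^2$ sense (see \cite[Chapter XIII]{RS78}).

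\section{Strategy of proof}\label{strategy}

One can always add an empty orbital to a solution. It suffices to choose $\phi\in H^1\cap X^\perp$ such that $q(a^*(\phi)\Theta,\psi)=0$ for all $\Theta\in\bigwedge^{N-1}X$, which is a finite number of linear conditions. An existence theorem is therefore informative only if it controls the energy or the rank.

As in \cite{ES99,BES06,Lev13}, we first eliminate the negative directions. We eliminate the high positive energies at the same time, writing $\psi=(1+T)^{\otimes N}\varphi$, where the orbitals of $\varphi$ have energy at most a small multiple of $c^2$. The equation for $T$ degenerates with the occupation numbers. We regularize it below a level $\nu$ of order $K^{-1}c^{-4}$, and obtain a reduced energy $e(\varphi)$ which is defined whatever the occupation numbers are. Such a small $\nu$ is possible because the source term is estimated in operator norm, where it is $O(K^{-1/2})$.

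We then minimize
\begin{equation}\label{principle}
\cJ(\varphi)=e(\varphi)+\delta\rank\varphi,\qquad\rank\varphi\le K,
\end{equation}
with $\delta$ of order $K^{-1}c^{-2}$. Deleting an orbital whose occupation is of order $\nu$ costs less than $\delta$. A minimizer therefore has no such orbital, and the regularization is inactive. The term $\delta\rank\varphi$ does not appear in the Euler-Lagrange equations, and it changes the energy by at most $K\delta=O(c^{-2})$. Compactness comes from second-order information, following Lions \cite{Lio87}.

This works for $K\le\eps c^2$. For larger $K$ we add empty orbitals, which is enough because $I^K-I^\infty\le C/K$.

\section{Results}

\begin{theorem}[Existence, uniformly in $K$]\label{main}
Let $2\le N<Z+1$. There are $c_0,C>0$, depending only on $N$ and $\mu$, such that for all $c\ge c_0$ and all $K\ge N$ the MCDF equations with $K$ orbitals have an electronic solution $\psi$ with
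\[
|E-I^K|\le\frac C{c^2},\qquad\norm{\psi-U\psi}_{H^1}\le\frac Cc,\qquad\frac{\ip{U\psi,\HS U\psi}}{\norm{U\psi}^2}\le I^K+\frac C{c^2}.
\]
Its nonzero occupation numbers are at least $c^{-6}$, and $M>0$.
\end{theorem}

Since $\rank U\psi\le\rank\psi$, the last inequality gives $I^{\rank\psi}\le I^K+Cc^{-2}$. This proves the following corollary, whose first part is a quantitative form of \cite[Corollary 1]{Lev13}.

\begin{corollary}\label{cor}
This solution has rank $K$ if $I^{K-1}-I^K>Cc^{-2}$, and rank at least $K-1$ if $I^{K-2}-I^K>Cc^{-2}$.
\end{corollary}

For point nuclei, Friesecke \cite{Fri03b} proved that $I^{K+2}<I^K$ for all $K\ge N$. For any fixed $K$ and large $c$, at most one orbital is then empty. To let $K$ grow with $c$, we use the hypothesis
\begin{equation}\label{cusp}\tag{C}
\text{no nonzero $\Phi\in\cG$ has zero trace on $\{x_1=x_2\}$.}
\end{equation}

\begin{theorem}[Lower bound on the rank]\label{lower}
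Assume \eqref{cusp}. There are $\eps,K_0,c_0>0$, depending only on $N$ and $\mu$, such that for $c\ge c_0$ and $K\ge K_0$ the solution of Theorem \ref{main} can be chosen with
\[
\rank\psi\ge\min(K,\lfloor\eps c^2\rfloor)-1 .
\]
For point nuclei, one can take $K_0=N$.
\end{theorem}

\begin{remark}
Hypothesis \eqref{cusp} always holds for $N=2$, where the ground state is a singlet with a continuous, strictly positive spatial part. Ranks are even in this case, so the loss of one orbital cannot be avoided.

It also holds for one point nucleus with $Z\ge Z_0(N)$. As $Z\to\infty$, the rescaled ground states converge in $H^2$, along subsequences, to noninteracting ground states. These have the form $a^*(\phi_{1s\uparrow})a^*(\phi_{1s\downarrow})\Theta$, with no $1s$ electron in $\Theta$. The part of their trace with no $1s$ electron is a nonzero multiple of $\phi_{1s}(x)^2\Theta$.
\end{remark}

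One might hope to remove the restriction $K\le\eps c^2$ altogether. This is impossible.

\begin{theorem}[Upper bound on the rank]\label{upper}
Let $N=2$ and $Z>1$. There are $\eps_0,c_0,C>0$ such that, for $c\ge c_0$, every electronic solution with $E\le I^\infty+\eps_0$ has rank at most $Cc^{14}$. If moreover $\mu$ has compact support and $\Lambda\le(c^2-\kappa)\Gamma$ with $\kappa>0$, then the rank is at most $C_\kappa(c\log c)^3$, where $C_\kappa$ depends only on $\mu$ and $\kappa$.
\end{theorem}

\begin{remark}
We do not determine the exact growth of the maximal rank. Theorem \ref{main} does not provide a $\kappa$ independent of $c$ and $K$. We have not computed $c_0$, so we make no claim about the physical value $c\approx137$.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Nonrelativistic estimates}

Let $t=1+|h|$.

\begin{lemma}[Large and small components]\label{comp}
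For $f\in H^1$,
\begin{equation}\label{grad}
2\ip{f,hf}\le\norm{\nabla f}^2\le4c^{-2}\norm{hf}^2+4\ip{f,hf}+C\norm f^2 .
\end{equation}
In particular, $h$ has no spectrum in $[-c^2/2,-C)$. For antisymmetric $\psi\in H^1$,
\begin{equation}\label{nr}
\norm{\psi-U\psi}_{H^1}\le\frac Cc\norm{t_1\psi},\qquad|\ip{\psi,H\psi}-\ip{U\psi,\HS U\psi}|\le\frac C{c^2}\norm{t_1\psi}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $f=(u,v)$. The bounds \eqref{grad} follow from $V\le0$, Hardy's inequality and the identities
\begin{align}
\ip{f,hf}&=\tfrac12\norm{\nabla u}^2+\ip{f,Vf}-2c^2\norm{v-\tfrac1{2c}\sigma\cdot p\,u}^2,\label{square}\\
\norm{\nabla f}^2&=c^{-2}\norm{(h-V)f}^2+2\ip{f,(h-V)f}.\notag
\end{align}
They imply $4c^{-2}h^2+4h+C\ge0$, which gives the gap. The two components of $hf$ yield
\[
c\norm{\nabla v}+c^2\norm{v-\tfrac1{2c}\sigma\cdot p\,u}\le C\norm{tf}.
\]
We also have $\norm v\le Cc^{-1}\norm{t^{1/2}f}$. This follows from the last display and \eqref{grad} on the spectral subspace $|h|\le c^2$, and is trivial on its complement. With \eqref{square}, we obtain the one-body version of \eqref{nr}.

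Let $U'=U_2\cdots U_N$. Since $\norm{t_1^{1/2}t_j^{1/2}\psi}\le\norm{t_1\psi}$, we have
\[
\norm{t_1^{1/2}(1-U')\psi}\le Cc^{-1}\norm{t_1\psi}.
\]
By \eqref{grad}, $\nabla_1(1-U')\psi$ obeys the same bound. Applying the one-body estimates to $U'\psi$ in the variable $x_1$, we get the first bound in \eqref{nr}, and the second for the one-body part of $H$. Finally, $w_{ij}$ commutes with $U$, so it contributes at most $C\norm{\psi-U\psi}_{H^1}^2$ to the error.
\end{proof}

The rate $1/K$ in the next lemma is familiar in quantum chemistry. It agrees with the eigenvalue asymptotics for the kinetic energy density matrix proved by Sobolev \cite{Sob21}; see also \cite{FS26}.

\begin{lemma}[Schr\"odinger ground states]\label{gs}
For normalized $\Phi\in\cG$ and $R\ge1$,
\begin{equation}\label{reg}
\norm{1_{|p_1|\ge R}\,w_{12}\Phi}\le CR^{-1/2},\qquad\norm{\nabla[w_{12}\Phi]}\le C .
\end{equation}
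Moreover, $I^K\le I^\infty+C/K$ for all $K\ge N$.
\end{lemma}

\begin{proof}
The function $|x+y|^{-1}-|x|^{-1}$ has norm $C|y|^{1/2}$ in $L^2(\R^3)$. Using $H^2(\R^3)\subset L^\infty$ and Hardy's inequality, we deduce that for $\xi\in H^2$ and $F=w_{ij}\xi$ or $F=V_i\xi$,
\begin{equation}\label{transl}
\norm{F(\cdot+y)-F}\le C|y|^{1/2}\norm\xi_{H^2},\qquad y\in\R^{3N},\ |y|\le1 .
\end{equation}
Averaging over $|y|\le1/R$ gives the first bound. By the Schr\"odinger equation, it also shows that $\Phi\in H^{9/4}$.

For the second bound, $w_{12}\nabla_1\Phi$ is in $L^2$. Let $\Phi^\sharp=\sup_{x_1}|\Phi|$. The embeddings $H^{7/4}\subset L^\infty$ in $x_1$ and $H^{1/2}\subset L^3$ in $x_2$ show that $\Phi^\sharp\in L^3_{x_2}L^2_{x_3,\dots,x_N}$. By the H\"older and Hardy-Littlewood-Sobolev inequalities,
\[
|\ip{f\otimes\Theta,(\nabla_1w_{12})\Phi}|\le C\big\||f|\star|x|^{-2}\big\|_{L^6}\norm\Theta\le C\norm f\norm\Theta .
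\]

For the last claim, take a smooth dyadic partition $\sum_{j\ge0}\chi_j^2=1$ of $\R^3$, with $\chi_j$ supported in $|x|\le2^{j+1}$ and, if $j\ge1$, in $|x|\ge2^{j-1}$. Let $\Phi_j=\chi_j(x_1)\Phi$. The equation for $\Phi_j$, exponential decay and \eqref{transl} give
\[
\norm{\nabla^2\Phi_j(\cdot+y)-\nabla^2\Phi_j}\le C16^{-j}|y|^{1/2}.
\]
Let $\pi_j$ truncate Fourier series on the cube $(-2^{j+2},2^{j+2})^3$ at frequency $R_j=4^{-j}R$, with $\pi_j=0$ if $R_j<1$. Averaging over translations in $x_1$, we get
\[
\norm{(1-\pi_j)_1\Phi_j}_{H^1}\le C16^{-j}R_j^{-3/2}.
\]
The operator $\pi=\sum_j\chi_j\pi_j\chi_j$ has rank at most $CR^3$, and is bounded on $L^2$ and $H^1$ uniformly in $R$. Hence $\norm{\pi^{\otimes N}\Phi-\Phi}_{H^1}\le CR^{-3/2}$. As $\Phi$ is an eigenfunction, the error in the energy is at most $CR^{-3}$ for large $R$.
\end{proof}

For $0<\ell\le1/(16N^2)$, set
\[
L=\ell c^2,\qquad P=1(|h|\le L),\qquad Q=1-P .
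\]
On $P\h$ we have $-C\le h\le L$. By \eqref{grad}, the norms $\norm f_{H^1}$ and $\norm{t^{1/2}f}$ are equivalent there, uniformly in $c$ and $\ell$. In particular $\norm f_{H^1}\le Cc\norm f$ on $P\h$, and the form of $H$ on $(P\h)^{\otimes N}$ is bounded in $H^1$ norm, uniformly in $c$.

\begin{lemma}[The projected energy]\label{np}
One can fix $\ell$ so that the following holds for large $c$.
\begin{enumerate}
\item For every $K\ge N$, there is a normalized $\varphi\in\bigwedge^NP\h$ of rank at most $K$ with $\ip{\varphi,H\varphi}\le I^K+Cc^{-2}$.
\item Every normalized $\varphi\in\bigwedge^NP\h$ satisfies
\[
\dist_{H^1}(\varphi,\cG)^2\le C\big(\ip{\varphi,H\varphi}-I^\infty+Cc^{-2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual kinetic balance map, truncated: $\iota u=(u,\frac1{2c}1_{|p|\le c}\,\sigma\cdot p\,u)$. It is bounded on $L^2$, and
\[
\norm{t\iota u}+c\norm{\iota u-u}_{H^1}\le C\norm u_{H^2}.
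\]

(1) Let $s=c^{-2}$, and let $\Phi$ be normalized, of rank at most $K$, with Schr\"odinger energy at most $I^K+s$. The function $\Phi'=e^{s\Delta}\Phi$ also has rank at most $K$. Put $d=\norm{\nabla\Phi}^2-\norm{\nabla\Phi'}^2$. In Fourier variables one sees that $\norm{\Phi-\Phi'}^2\le sd$ and $\norm{\Delta\Phi'}^2\le d/s$. By Hardy's inequality,
\[
0\le\ip{\Phi',(\HS-I^K)\Phi'}\le s-d/2+C\sqrt{sd}.
\]
So $d\le Cs$, the middle term is at most $Cs$, and $\norm{\Phi'}_{H^2}\le C$.

The function $\psi=\iota^{\otimes N}\Phi'$ satisfies $U\psi=\Phi'$ and $\norm{t_1\psi}\le C$. By \eqref{nr}, $\ip{\psi,(H-I^K)\psi}\le Cc^{-2}$. For $\varphi=P^{\otimes N}\psi$ we have $\norm{\varphi-\psi}\le C/L$ and $\norm{H\varphi}+\norm{H\psi}\le C$. It remains to normalize $\varphi$.

(2) Here the constants do not depend on $\ell$. Let $\Phi$ be the orthogonal projection of $U\varphi$ on $\cG$, and $d=\norm{\varphi-\Phi}_{H^1}$. Since $I^\infty$ is isolated, \eqref{nr} gives
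\[
d^2\le C\big(\ip{\varphi,H\varphi}-I^\infty+Cc^{-2}\norm{t_1\varphi}^2\big).
\]
By \eqref{grad}, the $H^1$ norm in $x_1$ of $Q_1\iota_1\Phi$ is at most $CL^{-1/2}$. That of $\varphi-P_1\iota_1\Phi$ is then at most $d+CL^{-1/2}$. Since $t\le2L$ on $P\h$, it follows that $\norm{t_1\varphi}\le C+C\sqrt L\,d$. For small $\ell$, the resulting term $C\ell d^2$ is absorbed on the left.
\end{proof}

\subsection{The reduced functional}

Until the last step of the proof, we assume that
\[
N\le K\le\eps c^2,\qquad\text{and we set }\eta=K^{-1/2}.
\]
The small constant $\eps$ is chosen after all the others, which do not depend on it. Note that a small $\eps$ forces $c$ to be large. Let
\[
\cD=\Big\{\varphi\in\textstyle\bigwedge^NP\h:\ \norm\varphi=1,\ \ip{\varphi,H\varphi}\le I^K+2/K\Big\}.
\]
For $\varphi\in\cD$, we have
\begin{equation}\label{source}
\dist_{H^1}(\varphi,\cG)\le C\eta,\qquad\norm\varphi_{H^1}\le C,\qquad\opn{Q_1W\varphi}\le C\eta .
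\end{equation}
The first two bounds follow from Lemmas \ref{gs} and \ref{np}. For the third, an upper spinor $u$ satisfies $\norm{Qu}\le L^{-1}\norm{hu}\le Cc^{-1}\norm{\nabla u}$. So \eqref{reg} gives $\opn{Q_1W\Phi}\le Cc^{-1}\norm\Phi$ on $\cG$, and Hardy's inequality controls $W(\varphi-\Phi)$.

Let $\tilde h=h+NL$. By Lemma \ref{comp}, we have on $Q\h$
\[
|\tilde h|\ge(N+1)L,\qquad|h|\le2|\tilde h|,\qquad\norm f_{H^1}\le Cc^{-1}\norm{\tilde hf}.
\]
Fix $\rho_0\in C_c^\infty((-2,2))$ with $0\le\rho_0\le1$ and $\rho_0=1$ on $[0,1]$. For constants $b\ge1$ and $0<\tau\le1/2$ to be chosen, define
\[
\sqrt\nu=\frac{b\eta}{\tau L},\qquad\rho(x)=\nu\rho_0(x/\nu),\qquad m_\varphi=\gamma_\varphi+\rho(\gamma_\varphi)\quad\text{on }P\h .
\]
Then $\max(\gamma_\varphi,\nu)\le m_\varphi\le\gamma_\varphi+\nu$. Writing $\rho_0$ as a Fourier integral and using Duhamel's formula, we get
\begin{equation}\label{lip}
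\norm{\rho(\gamma)-\rho(\gamma')}_1\le C\norm{\gamma-\gamma'}_1 .
\end{equation}

We call $T:P\h\to Q\h$ \emph{admissible} for $\varphi$ if $Y=\tilde hTm_\varphi^{1/2}$ satisfies
\begin{equation}\label{adm}
\norm Y\le b\eta,\qquad\norm Y_2\le b .
\end{equation}
We then write $J=1+T:P\h\to\h$, $J'=J^{\otimes(N-1)}$ and $\psi=\JN\varphi$. Admissibility implies
\begin{equation}\label{J}
\norm{\tilde hT}\le\tau L,\quad\norm T\le\tau,\quad\norm{hJ}\le2L,\quad\norm{\nabla J}\le Cc,\quad\norm{Jf}\ge\norm f .
\end{equation}
For $E\in[I^\infty-1,I^N+2]$, define
\[
\cL(\varphi,T)=q(\JN\varphi)+\tr\big(T^*\tilde hT\rho(\gamma_\varphi)\big).
\]
Its derivative with respect to $T$ in the direction $A$ is $2\re\tr(A^*\cN)$, where
\[
\cN(\varphi,T)=N[\cR\varphi][\varphi]^*+\tilde hT\rho(\gamma_\varphi),\qquad\cR=(Q\otimes J'^*)(H-E)\JN .
\]
Let $B=H'-E-NL$, so that $\norm{BJ'}\le CL$. We have
\begin{equation}\label{split}
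Q_1(H-E)\JN=\tilde hT\otimes J'+T\otimes BJ'+Q_1W\JN ,
\end{equation}
and therefore, for $\xi\in(P\h)^{\otimes N}$,
\begin{equation}\label{Rbound}
\norm{\cR\xi}\le C\big(\norm{(\tilde hT)_1\xi}+\norm{\nabla_1\xi}\big)\le CL\norm\xi .
\end{equation}

\begin{proposition}[Reduction]\label{red}
Let $\tau$ be small, $b$ large, and then $\eps$ small. For $\varphi\in\cD$ there is a unique admissible $T$ with $\cN(\varphi,T)=0$. It satisfies \eqref{adm} with $b/4$ in place of $b$, and
\begin{equation}\label{psib}
\norm{\psi-\varphi}_{H^1}\le C\eta,\qquad\opn{Q_1(H-E)\psi}\le Cb\eta .
\end{equation}
Let $F(E,\varphi)=\cL(\varphi,T)$. For every admissible $T'$,
\begin{equation}\label{stab}
|F(E,\varphi)-\cL(\varphi,T')|\le\frac CL\norm{\cN(\varphi,T')m_\varphi^{-1/2}}_2^2 .
\end{equation}
The constants $C$ do not depend on $b$ and $\tau$.
\end{proposition}

\begin{proof}
We impose $b\sqrt\eps\le1$, so that $b/c\le\eta$. Write $m=m_\varphi$, $G(Y)=\cN(\varphi,T)m^{-1/2}$ and $\Omega=\sqrt N[\varphi]^*m^{-1/2}$. Then $\norm\Omega\le1$, and \eqref{split} gives
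\begin{equation}\label{G}
G(Y)-Y=Y\Omega^*(J'^*J'-1)^{\mathsf T}\Omega+\tilde h^{-1}Y\Omega^*(J'^*BJ')^{\mathsf T}\Omega+\sqrt N[Q_1W\psi]\overline{J'}\Omega .
\end{equation}
We show that $Y\mapsto Y-G(Y)$ is a contraction, for $\norm\cdot_2$, of the closed convex set \eqref{adm}.

On $(P\h)^{\otimes(N-1)}$, the form of $H'$ lies between $-C$ and $(N-1)L+Cc$. With \eqref{J}, this yields
\begin{equation}\label{coef}
\norm{J'^*J'-1}+\norm{\tilde h^{-1}Q}\,\norm{J'^*BJ'}\le\frac N{N+1}+C\tau+\frac Cc .
\end{equation}
Denote by a dot the derivative in a direction $\dot Y$. Since $\sqrt N\norm{(\tilde h\dot T)_j\varphi}\le\norm{\dot Y}_2$ for each $j$, we have
\[
\norm{\dot\psi}_{H^1}\le Cc^{-1}\norm{\dot Y}_2,\qquad\norm{(1\otimes\dot J')\varphi}\le CL^{-1}\norm{\dot Y}_2 .
\]
Integrating the first bound from $Y=0$ and using \eqref{source}, we get
\begin{equation}\label{third}
\norm{\psi-\varphi}_{H^1}\le C\eta,\qquad\opn{Q_1W\psi}\le C\eta,\qquad\norm{W\psi}\le C
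\end{equation}
for all admissible $T$. The second bound gives
\begin{equation}\label{weight}
\norm{\overline{\dot J'}\Omega}_2=\norm{\Omega^*(\dot J')^{\mathsf T}}_2\le\sqrt{N/\nu}\,\norm{(1\otimes\dot J')\varphi}\le\frac{C\tau}{b\eta}\norm{\dot Y}_2 .
\end{equation}

Now differentiate \eqref{G}. The terms where the derivative falls on the explicit factor $Y$ are controlled by \eqref{coef}. The term containing $\dot\psi$ is at most $Cc^{-1}\norm{\dot Y}_2$. Every other term is the product of one of the two operators in \eqref{weight} with factors of total operator norm at most $Cb\eta$. It is thus at most $C\tau\norm{\dot Y}_2$. For small $\tau$ and large $c$, the Lipschitz constant is therefore at most $\theta=(N+1)/(N+2)$.

By \eqref{coef} and \eqref{third}, there is also $C_1$, independent of $b$ and $\tau$, such that
\[
\norm{G(Y)-Y}\le\theta\norm Y+C_1\eta,\qquad\norm{G(Y)-Y}_2\le\theta\norm Y_2+C_1 .
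\]
If $b\ge4(N+2)C_1$, the set \eqref{adm} is invariant, and the unique fixed point $Y_*$ satisfies \eqref{adm} with $b/4$. The bounds \eqref{psib} follow from \eqref{split} and \eqref{third}.

Finally, $(1-\theta)\norm{Y-Y_*}_2\le\norm{G(Y)}_2\le2\norm{Y-Y_*}_2$, and $\dot\cL=2\re\tr(\dot Y^*\tilde h^{-1}G(Y))$. Integration along a segment proves \eqref{stab}.
\end{proof}

We now fix $b$ and $\tau$, and let constants depend on them unless stated otherwise. Thus $L\nu$ and $\eta^2/L$ are both of order $K^{-1}c^{-2}$.

The solution $T$ at $(E,\varphi)$ remains admissible at nearby points. So \eqref{lip} and \eqref{stab} show that $F$ is continuous, and that
\begin{equation}\label{dE}
\partial_EF=-\norm\psi^2\in[-2,-1].
\end{equation}
Taking $T'=0$ in \eqref{stab} gives $|F(E,\varphi)-q(\varphi)|\le Cc^{-2}$. The equation $F(e(\varphi),\varphi)=0$ therefore defines a continuous function $e$ on $\cD$, with
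\begin{equation}\label{e}
|e(\varphi)-\ip{\varphi,H\varphi}|\le Cc^{-2}.
\end{equation}

\subsection{Minimizers of the reduced functional}

Let $\delta=C_2\eta^2/L$, where $C_2$ is fixed in Step 1 below. Let $(\g_n)$ be an increasing sequence of finite-dimensional subspaces of $P\h$ with dense union. The first space $\g_1$ is specified in Step 3.

By Lemma \ref{np} and \eqref{e}, the infimum of \eqref{principle} over $\cD$ is at most $I^K+Cc^{-2}$. For small $\eps$, every $\varphi$ close enough to the infimum satisfies $\ip{\varphi,H\varphi}\le I^K+1/K$. For such a $\varphi$,
\begin{equation}\label{room}
\varphi'\in\textstyle\bigwedge^NP\h,\quad\norm{\varphi'}=1,\quad\norm{\varphi'-\varphi}_{H^1}\le1/(CK)\quad\Longrightarrow\quad\varphi'\in\cD .
\end{equation}
The rank is lower semicontinuous. So for large $n$, \eqref{principle} has a minimizer $\varphi_n$ on $\cD\cap\bigwedge^N\g_n$. Projecting the orbitals on $\g_n$ does not increase the rank, and hence
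\begin{equation}\label{inf}
\cJ(\varphi_n)\longrightarrow\inf\{\cJ(\varphi):\varphi\in\cD,\ \rank\varphi\le K\}\le I^K+Cc^{-2}.
\end{equation}

\begin{proposition}[Properties of the minimizers]\label{mini}
Let $n$ be large, $\varphi=\varphi_n$, $E=e(\varphi)$ and $X=X_\varphi$. Let $T$ and $\psi$ be given by Proposition \ref{red}.
\begin{enumerate}
\item $\gamma_\varphi>3\nu$ on $X$, $T=0$ on $P\h\cap X^\perp$, and $q(\psi)=0$.
\item Equation \eqref{ci} holds on $\bigwedge^NJX$, and \eqref{orb} holds for $\phi\in\g_n\oplus Q\h$.
\item $\kappa\le M\le c^2/4$, where $\kappa>0$ may depend on $c$ and $K$, but not on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By minimality and \eqref{dE}, $F(E,\varphi')\ge0$ for all $\varphi'\in\cD\cap\bigwedge^N\g_n$ with $\rank\varphi'\le\rank\varphi$.

\medskip\noindent\textbf{Step 1: occupation numbers.}
Suppose that $f$ is a normalized eigenvector of $\gamma_\varphi$ with eigenvalue in $(0,3\nu]$. Let
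\[
\zeta=a^*(f)a(f)\varphi,\qquad\varphi_\pm=\frac{\varphi\pm\zeta}{\norm{\varphi\pm\zeta}} .
\]
Then $\ip{\varphi,\zeta}=\norm\zeta^2\le3\nu$. Both $\varphi_\pm$ lie in $\bigwedge^NX$, and $\rank\varphi_-<\rank\varphi$. They belong to $\cD$ by \eqref{room}, since $\norm{\varphi_\pm-\varphi}_{H^1}\le Cc\sqrt\nu\le C\sqrt\eps/K$.

As $f$ is an eigenvector of $\gamma_\varphi$, the cross terms between $\varphi-\zeta$ and $\zeta$ in the density matrix vanish:
\[
\gamma_{\varphi+s\zeta}=\gamma_{\varphi-\zeta}+(1+s)^2\gamma_\zeta,\qquad s\in\R .
\]
Hence $\norm{\gamma_{\varphi_\pm}-\gamma_\varphi}_1\le C\nu$ and $m_{\varphi_\pm}\le9m_\varphi$. In particular, $T$ is admissible for $\varphi_\pm$. Since $\cN(\varphi,T)=0$,
\[
\cN(\varphi_\pm,T)=N[\cR(\varphi_\pm-\varphi)][\varphi_\pm]^*+N[\cR\varphi][\varphi_\pm-\varphi]^*+\tilde hT\big(\rho(\gamma_{\varphi_\pm})-\rho(\gamma_\varphi)\big).
\]
Multiply on the right by $m_{\varphi_\pm}^{-1/2}$. By \eqref{Rbound}, \eqref{psib} and \eqref{lip}, the Hilbert-Schmidt norms of the three terms are at most $CL\sqrt\nu$, $C\eta$ and $CL\sqrt\nu$ respectively. So \eqref{stab} gives
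\[
F(E,\varphi_\pm)\le\cL(\varphi_\pm,T)+C\eta^2/L .
\]
We expand the right-hand side around $\cL(\varphi,T)=0$. The normalization, the term $q(\JN\zeta)$ and the change in the trace each contribute at most $CL\nu$, by \eqref{J} and \eqref{lip}. Therefore
\[
F(E,\varphi_\pm)\le\pm2\re q(\JN\zeta,\psi)+C\eta^2/L .
\]
Add these two inequalities and use $F(E,\varphi_+)\ge0$. With \eqref{dE}, we find $e(\varphi_-)\le E+2C\eta^2/L$, where $C$ does not depend on $C_2$. If $C_2>2C$, then $\cJ(\varphi_-)<\cJ(\varphi)$, a contradiction.

Thus $\rho(\gamma_\varphi)$ is $0$ on $X$ and $\nu$ on $P\h\cap X^\perp$. Restricting $\cN=0$ to the latter space shows that $T$ vanishes there. So $T\rho(\gamma_\varphi)=0$, and $q(\psi)=F(E,\varphi)=0$.

\medskip\noindent\textbf{Step 2: the equations.}
Let $\varphi'\in\bigwedge^N\g_n$ be normalized, close to $\varphi$ and of the same rank. Let $T'$ be equal to $T$ on $X_{\varphi'}$ and to zero on its complement. It is admissible for $\varphi'$ by continuity, and $T'\rho(\gamma_{\varphi'})=0$. So \eqref{stab} gives
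\begin{equation}\label{local}
0\le q(\JN\varphi')+C_*\sup_{\norm A_2\le1}\big|q\big((A\otimes J')\varphi',\JN\varphi'\big)\big|^2 .
\end{equation}
Here $A:P\h\to Q\h$, and $C_*$ denotes constants that may depend on $c$ and $K$, but not on the spaces $\g_n$.

The vectors $a(f)\psi$, $f\in\h$, are exactly the vectors $J'a(f)\varphi$, $f\in X$. The supremum in \eqref{local} vanishes at $\varphi'=\varphi$, which is \eqref{orb} for $\phi\in Q\h$. Next take $\varphi'$ proportional to $\varphi+s\zeta$, where either $\zeta\in\bigwedge^NX$, or $\zeta=a^*(\phi)a(f)\varphi$ with $\phi\in\g_n$ and $f\in X$. The rank is unchanged for small $s\in\C$. At first order, \eqref{local} gives $q(\JN\zeta,\psi)=0$. This proves (2).

\medskip\noindent\textbf{Step 3: the multipliers.}
By \eqref{J}, $M\le2(N-1)L+Cc\le c^2/4$.

For the lower bound, take $\zeta=a^*(\phi)a(f)\varphi$, with $f\in X$ and $\phi\in\g_n$ normalized and $\phi\perp X+hX$. Put $\Theta=J'a(f)\varphi$. Then $\JN\zeta=a^*(\phi)\Theta$ and $\norm\Theta^2\ge\nu$. For real $s$, the first-order coefficient inside the supremum in \eqref{local} is
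\[
q\big((A\otimes J')\zeta,\psi\big)+q\big((A\otimes J')\varphi,a^*(\phi)\Theta\big).
\]
Expand according to the variable in which $\phi$ appears. The term $q(A\phi\otimes\Theta,\psi)$ is zero by (2). In every other term, one side has $\phi$ in some variable $x_j$, and the other side lies in $X\oplus Q\h$ in that variable. This space is orthogonal to $\phi$ and $h\phi$, so only the $w_{ij}$ involving $x_j$ contribute. By Hardy's inequality, the coefficient is at most $C\norm{\nabla\phi}$ in modulus.

At second order, \eqref{local} now gives $q(a^*(\phi)\Theta)\ge-C_*\norm{\nabla\phi}^2\norm\Theta^2$. Dropping the nonpositive exchange term, we obtain
\begin{equation}\label{second}
-\frac{\ip{\Theta,M\Theta}}{\norm\Theta^2}\le\ip{\phi,(h+\varrho\star|x|^{-1})\phi}+C_*\norm{\nabla\phi}^2,
\end{equation}
where $\varrho\ge0$ has mass $N-1$.

Fix a $(2K+1)$-dimensional space of smooth radial upper spinors supported in $1<|x|<2$, and dilate it by a factor $\lambda$. Let $u$ be normalized in the dilated space. As $\lambda\to\infty$ with $c$ and $K$ fixed, $\norm{\nabla u}$ and $\norm{hu}$ are $O(\lambda^{-1})$, and hence so is $\norm{Qu}_{H^1}$. Also $\ip{u,hu}=\ip{u,Vu}$. By Newton's theorem, the right-hand side of \eqref{second} at $\phi=Pu/\norm{Pu}$ is at most
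\[
\big(N-1-\mu(\{|x|\le\lambda\})\big)\ip{u,|x|^{-1}u}+O(\lambda^{-2}),
\]
uniformly in $u$ and $\varrho$. Since $Z>N-1$, we can fix $\lambda$ so that this is at most some $-\kappa<0$, and so that $P$ is injective on the dilated space. We take its image as $\g_1$. It contains a normalized $\phi\perp X+hX$, which proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\mbox{}

\medskip\noindent\textbf{Step 1: the limit $n\to\infty$.}
Let $\psi_n$ be the function of Proposition \ref{mini}, now normalized, and let $E_n=e(\varphi_n)$. After extraction, its rank $r\le K$ is constant. By \eqref{J} and Proposition \ref{mini}, every $f\in X_{\psi_n}$ satisfies
\begin{equation}\label{X}
\norm{hf}\le2L\norm f,\qquad\norm{\nabla f}\le Cc\norm f,\qquad\ip{f,\gamma_{\psi_n}f}\ge\nu\norm f^2 .
\end{equation}
For the last bound, we used $a(f)\JN=J'a(J^*f)$, and the fact that the component of $J^*f$ in $X_{\varphi_n}$ has norm at least $\norm f$.

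Let $\Psi_n$ be an orthonormal basis of $X_{\psi_n}$. Extracting again, $\Psi_n\rightharpoonup\Psi$ in $H^1$, $E_n\to E$, and the coefficients of $\psi_n$ converge. In the notation of \eqref{fock}, let
\[
\mathcal F_n=(D_c+V)\Gamma_n+\cW_n-\Lambda_n .
\]
Then $\mathcal F_n\Psi_n$ is orthogonal to $(\g_n\oplus Q\h)^r$. By \eqref{X} and Hardy's inequality, $0\le\cW_n\le Cc\,\Gamma_n$, and $\nabla\cW_n$ is bounded in $L^\infty$.

Let $\Psi_n'$ be the projection of $\Psi$ on $(\g_n\oplus Q\h)^r$. It converges to $\Psi$ in $H^1$. By the Arzel\`a-Ascoli theorem applied to $\cW_n$, the sequence $\mathcal F_n\Psi_n'$ is precompact in $L^2$. Split $\omega_n=\Psi_n-\Psi_n'$ into $\omega_n^-=1(h<-L)\omega_n$ and $\omega_n^+=\omega_n-\omega_n^-$. Both parts lie in $(\g_n\oplus Q\h)^r$ and tend weakly to zero. Therefore
\begin{align*}
o(1)=\re\ip{\omega_n^+-\omega_n^-,\mathcal F_n\omega_n}&=\ip{\omega_n^+,\mathcal F_n\omega_n^+}-\ip{\omega_n^-,\mathcal F_n\omega_n^-}\\
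&\ge\kappa\nu\norm{\omega_n^+}^2+\tfrac18c^2\nu\norm{\omega_n^-}^2-o(1).
\end{align*}
We used Proposition \ref{mini}(3), the gap from Lemma \ref{comp}, and the compactness of $h\,1(-L\le h<0)$.

So $\Psi_n\to\Psi$ and $\psi_n\to\psi$ in $L^2$, while $(H-E_n)\psi_n\rightharpoonup(H-E)\psi$ in $L^2$. The limit solves \eqref{orb} and \eqref{ci} with $X=X_\psi$, and has rank $r$. It inherits \eqref{X} and the bounds
\[
\kappa\le M\le c^2/4,\quad\norm\psi_{H^1}\le C,\quad\opn{Q_1(H-E)\psi}\le Cb\eta,\quad E\le I^K+Cc^{-2}.
\]
Its nonzero occupation numbers are at least $\nu\ge c^{-6}$.

\medskip\noindent\textbf{Step 2: the energy.}
For $x$ in the spectrum of $h$ and $0\le y\le c^2/4$, we have $|x|\le2|x+y|+C$. Since $h_1$ and $M$ commute, \eqref{sylv} gives $\norm{t_1\psi}\le2\norm{W\psi}+C\le C$. By \eqref{nr}, $\norm{\psi-U\psi}_{H^1}\le C/c$, and the Schr\"odinger energy of $U\psi/\norm{U\psi}$ is $E+O(c^{-2})$. This energy is at least $I^K$, and the three estimates of the theorem follow.

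\medskip\noindent\textbf{Step 3: the solution is electronic.}
We already have (E1). For normalized $f\in X_\psi$, \eqref{X} gives $\norm{(D_c-c^2)f}\le3L$. Hence
\[
\ip{P^-f,|D_c|P^-f}\le9L^2/(4c^2)\le c^2/4,
\]
which implies (E2).

In the proof of (E3), the constants do not depend on $b$ and $\tau$. Half of the second derivative is
\begin{equation}\label{hess}
Nq(A_1\psi)+N(N-1)\re\big(q(A_1\psi,A_2\psi)+q(A_1A_2\psi,\psi)\big).
\end{equation}
Let $d=\norm{A_1\psi}$, so that $\norm A_2\le\sqrt{N/\nu}\,d$. As a form, $h\le-2c^2$ on $P^-H^1$. Since $M\le c^2/4$ and $\Pi W\Pi\le Cc$, we get $q(A_1\psi)\le-c^2d^2$.

In $q(A_1\psi,A_2\psi)$, each variable lies in $X_\psi$ on at least one side. By \eqref{X}, this term is at most $3NLd^2$ in modulus.

Finally, the identity $(D_c-c^2)P^-P=P^-P\,hP-P^-VP$ gives $\norm{P^-P}\le C/c$. By Step 2, $\norm{(H-E)\psi}\le C$. Thus $\opn{P_1^-(H-E)\psi}\le Cb\eta=C\tau L\sqrt\nu$, and
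\[
|q(A_1A_2\psi,\psi)|\le\norm A_2\,d\,\opn{P_1^-(H-E)\psi}\le C\tau Ld^2 .
\]
We may assume that $\tau$ was chosen with $C\tau\le1$. As $L\le c^2/(16N^2)$, \eqref{hess} is nonpositive.

\medskip\noindent\textbf{Step 4: all values of $K$.}
Fix $\eps$, and $c_0$ with $\eps c_0^2\ge N$. Given any $K\ge N$, apply the construction with $K'=\min(K,\lfloor\eps c^2\rfloor)$. By Lemma \ref{gs}, $I^K\le I^{K'}\le I^K+Cc^{-2}$. Adding $K-r$ empty orbitals as in Section \ref{strategy} changes neither $\psi$ nor $E$, and completes the proof.\hfill$\square$

\section{Proof of Theorem \ref{lower}}

As in \cite{LB94,Fri03b}, we lower the energy by adding two orbitals. To make the gain quantitative, we test the Coulomb singularity at momenta of order $K^{1/3}$.

\subsection{Testing the singularity}

Let $\w_R$ be the space of upper spinors with Fourier support in $R/2\le|p|\le3R$, and let $\mathbf e_1,\mathbf e_2$ be the first two basis vectors of $\C^4$. Fix a smooth $\vartheta\ge0$ supported in $1<|k|<2$, with $\int4\pi|k|^{-2}\vartheta(k)\,dk=1$. We write $\ip{\cdot,\cdot}_{12}$ for the scalar product in the first two variables only.

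\begin{lemma}[A test kernel]\label{kernel}
Assume \eqref{cusp}. For every normalized $\Phi\in\cG$ and $R\ge C$, there are $\xi\in\h^{\otimes2}$ and $S\in\w_R\otimes\w_R$ such that, with $\Theta_\Phi=\ip{\xi,\Phi}_{12}$,
\[
\norm\xi+\opn S\le C,\qquad\norm{[S]}_1\le CR^3,\qquad|\ip{S\otimes\Theta_\Phi,w_{12}\Phi}|\ge R/C .
\]
\end{lemma}

\begin{proof}
For scalar functions $\chi,\chi'$ with Fourier transforms in $C_c^\infty$, let
\[
S_R=\int\vartheta(k/R)\,(\chi e^{ik\cdot x}\mathbf e_1)\otimes(\chi'e^{-ik\cdot x}\mathbf e_2)\,dk .
\]
For large $R$, it belongs to $\w_R\otimes\w_R$. The integral gives the trace norm bound. The operator norm is bounded because, up to a constant matrix, $[S_R]=\chi\,\vartheta(p/R)\,\chi'$.

Let $\Phi_{\uparrow\downarrow}$ be the component of $\Phi$ along $\mathbf e_1\otimes\mathbf e_2$, and
\[
\Xi(z)=\int\overline{\chi(y+z)\chi'(y)}\,\Phi_{\uparrow\downarrow}(y+z,y,\cdot)\,dy\in\h^{\otimes(N-2)}.
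\]
This function is bounded and continuous, since $\Phi\in H^2$. As $R\to\infty$,
\begin{equation}\label{diag}
R^{-1}\ip{S_R,w_{12}\Phi}_{12}=\int\Big(\int\vartheta(k)e^{-ik\cdot z}\,dk\Big)\frac{\Xi(z/R)}{|z|}\,dz\longrightarrow\Xi(0).
\end{equation}
By \eqref{cusp} and antisymmetry, we can choose $\chi,\chi'$ with $\Xi(0)\ne0$. Take $S=S_R$, and $\xi=R_*^{-1}w_{12}S_{R_*}$ for a fixed large $R_*$. The convergence \eqref{diag} is uniform on the unit sphere of $\cG$, so the same choices work in a neighborhood of $\Phi$. Compactness of this sphere makes the constants uniform.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

It suffices to treat $K_0\le K\le\eps c^2$. Larger $K$ are handled by Step 4 above. For point nuclei, the finitely many $K<K_0$ are covered by Corollary \ref{cor} and Friesecke's inequality, after increasing $c_0$.

We use the notation of Proposition \ref{mini}, and suppose that $\varphi=\varphi_n$ has rank at most $K-2$. We shall find $\varphi'\in\cD$ of rank at most $K$ with $\cJ(\varphi')\le\cJ(\varphi)-\delta$. By \eqref{inf}, this is impossible for large $n$, so that $r\ge K-1$.

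\medskip\noindent\textbf{Step 1: two new orbitals.}
Let $R^3=C_3K$. We choose $C_3$ large, then $K_0$ large and $\eps$ small. The constants $C$ do not depend on these choices. By \eqref{source} and \eqref{psib}, there is a normalized $\Phi\in\cG$ within $C\eta$ of both $\varphi$ and $\psi$ in $H^1$. Take $\xi$ and $S$ from Lemma \ref{kernel}, and put
\[
\Theta=\ip{\xi,\varphi}_{12}\in\textstyle\bigwedge^{N-2}X,\qquad\tilde\Theta=J^{\otimes(N-2)}\Theta .
\]
Then $\norm\Theta_{H^1}\le C$ and $\norm{\tilde\Theta-\Theta_\Phi}\le C\eta$. Moreover,
\begin{equation}\label{contr}
\norm{a(\phi)\Theta}\le C\norm{a(\phi)\varphi}\qquad\text{for all }\phi\in\h .
\end{equation}

Let $\pi$ be the projector on $\w_R\cap X^\perp$, and $S'=\pi^{\otimes2}S$. The operator $[S-S']$ has rank at most $2K$ and bounded norm, so $\norm{S-S'}\le CK^{1/2}$. We also have $\norm{S'}\le CR^{3/2}$, and $\norm{Qu}\le CRc^{-1}\norm u$ on $\w_R$.

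In the lower bound of Lemma \ref{kernel}, first replace $S$ by $S'$, using \eqref{reg}. Then replace $(\Theta_\Phi,\Phi)$ by $(\tilde\Theta,\psi)$, and finally $S'$ by $P^{\otimes2}S'$. We obtain
\[
|\ip{P^{\otimes2}S'\otimes\tilde\Theta,w_{12}\psi}|\ge\frac RC-C\Big(K^{1/2}R^{-1/2}+R^{3/2}\eta+\frac{R^{5/2}}c\Big)\ge\frac R{2C}.
\]
Indeed, the three errors are at most $RC_3^{-1/2}$, $C_3^{1/2}$ and $R(C_3\eps)^{1/2}$.

Now $\norm{[S']}_1\le CR^3$. The singular value decomposition of $[S']$ thus provides unit vectors $f_0,g_0\in\w_R\cap X^\perp$ such that $f=Pf_0$ and $g=Pg_0$ satisfy
\[
|\ip{f\otimes g\otimes\tilde\Theta,w_{12}\psi}|\ge R^{-2}/C .
\]
The vectors $f$ and $g$ are orthogonal to $X$ and to $JX$, and $Tf=Tg=0$. By \eqref{grad}, their $H^1$ norms are at most $CR$.

\medskip\noindent\textbf{Step 2: the gain in energy.}
Let $\zeta=a^*(f)a^*(g)\Theta$, so that $\JN\zeta=a^*(f)a^*(g)\tilde\Theta$ and $\norm\zeta_{H^1}\le CR$. The operator $\gamma_\zeta$ is block diagonal on $X\oplus\operatorname{span}(f,g)$. By \eqref{contr}, $\gamma_\zeta\le C\gamma_\varphi$ on $X$, and hence $\norm{(\tilde hT)_1\zeta}\le C$. It follows that
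\[
\norm{\cR\zeta}\le CR,\qquad q(\JN\zeta)\le CR^2,\qquad|q(\JN\zeta,\psi)|\ge R^{-2}/C .
\]
For the last bound, only $w_{12}$ contributes to $q(f\otimes g\otimes\tilde\Theta,\psi)$, because $f,g\perp JX$.

Let $\varphi'=(\varphi+s\zeta)/\norm{\varphi+s\zeta}$, where $|s|$ is a small fixed multiple of $R^{-4}$. For a suitable phase of $s$, we have $q(\JN\varphi')\le-R^{-6}/C$. Since $\norm{\varphi'-\varphi}_{H^1}\le C/(C_3K)$, \eqref{room} shows that $\varphi'\in\cD$.

We have $\gamma_{\varphi+s\zeta}=\gamma_\varphi+|s|^2\gamma_\zeta$. So $\gamma_{\varphi'}$ is block diagonal, with $2\nu\le\gamma_{\varphi'}\le2\gamma_\varphi$ on $X$. Thus $T$ is admissible for $\varphi'$, $T\rho(\gamma_{\varphi'})=0$, and
\[
\norm{\varphi+s\zeta}^2\,\cN(\varphi',T)=N[s\cR\zeta][\varphi+s\zeta]^*+N[\cR\varphi][s\zeta]^* .
\]
Multiply by $m_{\varphi'}^{-1/2}$ and take Hilbert-Schmidt norms. The first term is at most $C|s|R$. The restriction of the second to $X$ is at most $C|s|\norm{\cR\varphi}\le C|s|$. Its restriction to the two-dimensional space $\operatorname{span}(f,g)$ is at most $C\opn{\cR\varphi}\le C\eta$. The total is at most $C\eta$, and \eqref{stab} gives
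\[
F(E,\varphi')\le-\frac1{CC_3^2K^2}+\frac C{Kc^2}\le-6\delta
\]
for small $\eps$. By \eqref{dE}, $e(\varphi')\le E-3\delta$. The rank has increased by at most two, so $\cJ(\varphi')\le\cJ(\varphi)-\delta$.\hfill$\square$

\section{Proof of Theorem \ref{upper}}

Here $N=2$, $\Pi$ is the projector on $X=X_\psi$ in the second variable, and $M=\Pi(h-E)\Pi$. By (E1), (E2) and Kato's inequality,
\begin{equation}\label{kin}
\ip{f,|D_c|f}\le Cc^2\norm f^2\qquad\text{for all }f\in X .
\end{equation}

\medskip\noindent\textbf{Step 1: regularity.}
Let $h^0=D_c-c^2$ and $1\le\lambda\le c^2/2$. We write \eqref{sylv} as
\[
(h^0_1+M+\lambda)\psi=(\lambda-V_1-\Pi w_{12})\psi .
\]
Since $0\le M\le c^2$, we have, with $\ip p=(1+p^2)^{1/2}$,
\[
|h^0_1+M+\lambda|\ge\tfrac15(|h^0_1|+\lambda)\ge C^{-1}\sqrt\lambda\,\ip{p_1}.
\]
Multiplication by $|x|^{-1}$ is bounded from $H^{1+s}$ to $H^s$ for $s=0$ and $s=1/4$. This follows from the Schur test for the kernel $|p|^s|p-p'|^{-2}|p'|^{-1-s}$, with test function $|p|^{-3/2}$. For a large fixed $\lambda$, a Neumann series therefore bounds $\psi$ in the variable $x_1$, first in $H^1$ and then in $H^{5/4}$. Using the equation once more, and \eqref{kin} in the second variable, we get
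\begin{equation}\label{mixed}
\norm{\ip{p_2/c}^{1/2}\ip{p_1}^{1/4}(1+|h^0_1|)\psi}+\norm{\ip{p_2/c}^{1/2}\ip{p_1}^{1/4}h_1\psi}\le C .
\end{equation}
In particular $\norm{t_1\psi}\le C$ and $|E|\le C$. Since $I^\infty$ is isolated, \eqref{nr} shows that $\norm{\psi-\Phi}\le C(\sqrt{\eps_0}+c^{-1})$ for a normalized $\Phi\in\cG$.

Fix a real Schwartz function $\chi\ne0$ with Fourier support in the unit ball, and set
\[
\Xi_\psi(z)=\int\chi(y+z)\chi(y)\psi(y+z,y)\,dy\in\C^4\otimes\C^4 .
\]
The value $|\widehat{\Xi_\psi}(k)|^2$ is at most $C$ times the integral of $|\hat\psi|^2$ over the set $|p_1-k|\le1$, $|p_2+k|\le1$. On this set, the first weight in \eqref{mixed} is at least $\ip k^{7/4}/C$. So $\Xi_\psi$ is bounded in $H^{7/4}\subset C^{0,1/4}$, and $\norm{\Xi_\psi-\Xi_\Phi}\le C\norm{\psi-\Phi}$. By interpolation, $\Xi_\psi(0)$ is as close as we wish to $\Xi_\Phi(0)$ for small $\eps_0$ and large $c$. The vector $\Xi_\Phi(0)$ is a nonzero multiple of $\mathbf e_1\otimes\mathbf e_2-\mathbf e_2\otimes\mathbf e_1$, by positivity of the ground state.

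\medskip\noindent\textbf{Step 2: coupling to the negative directions.}
For $R\ge c^2$, let
\[
\phi_k=P^-(\chi e^{ik\cdot x}\mathbf e_1),\qquad\phi_k'=P^-(\chi e^{-ik\cdot x}\mathbf e_2),\qquad S=\int\vartheta(k/R)\,\phi_k\otimes\phi_k'\,dk .
\]
Define $\tilde S$ in the same way, replacing the two projectors by the matrices $\frac12(1-\alpha\cdot k/|k|)$ and $\frac12(1+\alpha\cdot k/|k|)$. The Fourier transforms of $S$ and $\tilde S$ are bounded and differ by $O(c/R)$. They are supported in a set of measure $CR^3$ on which $|p_1|,|p_2|\ge R/2$. Hence $\norm S\le CR^{3/2}$ and $\norm{S-\tilde S}\le CcR^{1/2}$.

The computation \eqref{diag} gives
\[
R^{-1}\ip{\tilde S,w_{12}\psi}=\ip{\mathbf v,\Xi_\psi(0)}+O(R^{-1/4}),
\]
where $\mathbf v$ is a fixed vector with $U\mathbf v=\frac14\mathbf e_1\otimes\mathbf e_2$. By Step 1, this is bounded away from zero. By \eqref{mixed} and antisymmetry,
\[
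|\ip{S,(h_1+h_2-E)\psi}|\le CR^{3/2}R^{-1/4}(c/R)^{1/2}=Cc^{1/2}R^{3/4}.
\]
Taking for $R$ a large fixed multiple of $c^2$, we obtain $|q(S,\psi)|\ge R/C$. There is therefore a $k$, with $R\le|k|\le2R$, such that
\begin{equation}\label{pair}
|q(\phi_k\otimes\phi_k',\psi)|\ge R^{-2}/C .
\end{equation}

\medskip\noindent\textbf{Step 3: occupation numbers.}
Write $\psi=\sum_j\sqrt{\gamma_j}\,f_j\wedge g_j$, where $f\wedge g=(f\otimes g-g\otimes f)/\sqrt2$ and the $f_j,g_j$ form an orthonormal basis of $X$. The nonzero occupation numbers are the $\gamma_j$, each counted twice. Fix $j$ and $|z|=1$. Let $Af_j=z\phi_k$, $Ag_j=\phi_k'$, and $A=0$ on the other basis vectors. Then (E3) reads
\[
\gamma_j\,q(z\phi_k\wedge g_j+f_j\wedge\phi_k')+2\sqrt{\gamma_j}\,\re q(z\phi_k\wedge\phi_k',\psi)\le0 .
\]
By \eqref{kin} and Kato's inequality, the first term is at least $-CcR\gamma_j$. Choosing $z$ and using \eqref{pair}, we find
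\[
\sqrt{\gamma_j}\ge\frac1{CcR^3}\ge\frac1{Cc^7}.
\]
Since $\sum_j\gamma_j=1$, the rank is at most $Cc^{14}$.

\medskip\noindent\textbf{Step 4: localization.}
Assume now that $M\ge\kappa$ and that $\mu$ has compact support. Let $\lambda=\sqrt\kappa/2$ and $G=\exp(\lambda\min(|x_1|,n))$. By \eqref{sylv},
\[
(h_1+M+\Pi w_{12}\Pi)G\psi=-ic\,(\alpha\cdot\nabla G)_1\psi .
\]
Let $u,v$ be the upper and lower components of $G\psi$ in the first variable. Take the real part of the scalar product with $(u,-v)$. The term $c\,\alpha\cdot p$ drops out, and $0\le\Pi w_{12}\Pi\le Cc$ by \eqref{kin}. We get
\[
\kappa\norm u^2+\tfrac34c^2\norm v^2\le\ip{u,|V_1|u}+2\lambda c\norm u\norm v\le\ip{u,|V_1|u}+\tfrac\kappa2\norm u^2+\tfrac12c^2\norm v^2 .
\]
Outside a ball, $|V|\le\kappa/4$. Inside it, $G$ is bounded independently of $n$. Hence $\ip{u,|V_1|u}\le\frac\kappa4\norm u^2+C_\kappa$, and letting $n\to\infty$ gives $\norm{e^{\lambda|x_1|}\psi}\le C_\kappa$.

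By Step 3, every normalized $f\in X$ is of the form $[\psi]\Theta$ with $\norm\Theta\le Cc^7$. So $\norm{e^{\lambda|x|}f}\le C_\kappa c^7$. Together with \eqref{kin}, this shows that for a large $C_\kappa'$ the operator
\[
\mathcal K=1(|p|\le C_\kappa'c)\,1(|x|\le C_\kappa'\log c)
\]
satisfies $\norm{\mathcal Kf}\ge1/2$. Summing over an orthonormal basis of $X$, we conclude that $\dim X\le4\norm{\mathcal K}_2^2\le C_\kappa(c\log c)^3$.\hfill$\square$

\end{document}
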